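\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Coagulation with source and no stationary solution]{Large time behaviour for Smoluchowski's coagulation equation with source in the absence of stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smoluchowski's coagulation equation with source has no stationary solution when the kernel behaves like $x^ay^b$ for $x\gg y$ with $a-b\ge1$. The large time behaviour of its finite mass solutions is studied for all homogeneous kernels of this type with $a-b>1$ and $a<1$, the source being compactly supported. Small particles are depleted, at an algebraic rate if $a>0$ and at a logarithmic rate if $a\le0$. When $a+b\le-1$, every solution converges to an explicit self-similar profile. This proves the anomalous scaling laws predicted by Krapivsky, Mendes, and Redner and by Ferreira, Franco, Lukkarinen, Nota, and Vel\'azquez. When $a+b>-1$, a range which contains the free molecular kernel, the exact rates are found and all scaling limits are shown to solve a transport-coagulation equation.
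\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A population of particles which merge in pairs, and to which new particles are added at a constant rate, is described at the mean-field level by
\begin{subequations}\label{sce}
\begin{equation}
\partial_t f=\mathcal{C}f+S\,,\qquad f(0)=f^{in}\,.
\end{equation}
Here $f(t,x)\ge0$ is the density of particles of size $x$ at time $t$, $S\ge0$ is the source, and
\begin{equation}
\mathcal{C}f(x):=\frac12\int_0^xK(y,x-y)f(y)f(x-y)\,\dd y-f(x)\int_0^\infty K(x,y)f(y)\,\dd y
\end{equation}
\end{subequations}
is Smoluchowski's coagulation operator with kernel $K$, see \cite{BLL,Dub}.

Whether coagulation can balance the source depends on the rate at which particles of very different sizes merge. If $K$ is comparable to $x^ay^b+x^by^a$ with $a\ge b$, then stationary solutions exist for $a-b<1$ and do not exist for $a-b\ge1$. This is proved by Ferreira, Lukkarinen, Nota, and Vel\'azquez \cite{FLNV} for compactly supported sources. Lauren\c{c}ot \cite{Lau} extends it to a class of integrable sources with arbitrary support, under a monotonicity condition on $K$ for the existence part. Several classical models fall in the range of non-existence:
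\begin{align}
K(x,y)&=\big(x^{1/3}+y^{1/3}\big)^2\big(x^{-1}+y^{-1}\big)^{1/2}\,,\label{Kfm}\\
K(x,y)&=2+(x/y)^a+(y/x)^a\,,\qquad 1/2<a<1\,,\label{Kpol}\\
K(x,y)&=x^{-\lambda}+y^{-\lambda}\,,\qquad \lambda>1\,.\label{Kepi}
\end{align}
They describe aerosols in the free molecular regime, Brownian coagulation of polymers, and mobile islands in epitaxial growth.

What replaces the stationary state has so far been studied by formal asymptotics and numerical simulations. For \eqref{Kepi}, Krapivsky, Mendes, and Redner \cite{KMR98,KMR99} predict that the number of particles grows like $(\log t)^{\lambda/2}$. For \eqref{Kpol}, Krapivsky and Connaughton \cite{KC} predict a bimodal distribution, with a gap between small and large particles. Cristian, Ferreira, Franco, and Vel\'azquez \cite{CFFV} argue that, for $a-b>1$, large particles should obey
\begin{equation}
\partial_sF+\frac{m}{\int_0^\infty\xi^aF\,\dd\xi}\,\partial_\xi(\xi^aF)=\mathcal{C}F\,,\label{tce}
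\end{equation}
where $m$ is the rate at which mass is injected. They prove that \eqref{tce} has a self-similar solution with the standard scaling if and only if $a+b>-1$. For $a+b\le-1$, Ferreira, Franco, Lukkarinen, Nota, and Vel\'azquez \cite{FFLNV} conjecture several anomalous self-similar regimes, with degenerate profiles or logarithmic corrections. To our knowledge, none of these predictions has been proved for the solutions to \eqref{sce}, and it was not known whether $f(t)$ tends to zero on bounded sets. Convergence to self-similarity is known for some solvable models, such as those of \cite{dCRW,MP}, and for perturbations of the constant kernel without source \cite{CT}.

\medskip

In this paper we determine the behaviour of all finite mass solutions when $a-b>1$ and $a<1$. As in \cite{CFFV,FFLNV}, the kernel is continuous, positive, and symmetric on $(0,\infty)^2$, and
\begin{equation}
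K(rx,ry)=r^{a+b}K(x,y)\quad(r>0)\,,\qquad\lim_{y\to0}y^{-b}K(1,y)=1\,,\qquad b+1<a<1\,.\label{hypK}
\end{equation}
We set
\begin{equation*}
\gamma:=a+b\,,\qquad\lambda:=a-b\,,\qquad\omega:=\lambda-1>0\,,\qquad\beta:=\frac1{1-a}\,.
\end{equation*}
Thus $\lambda$ has the same meaning as in \cite{Lau}, and is the quantity called $\gamma+2\lambda$ in \cite{CFFV,FFLNV}. Observe that $b<0$ and $\gamma<1$, and that $\gamma\ge-1$ implies $a>0$.

We work with measures, so as to include the discrete equation. Let $\mathcal{M}^+$ be the cone of finite non-negative Borel measures on $[1,\infty)$, endowed with the total variation norm. We write $\langle\vartheta,h\rangle:=\int\vartheta\,\dd h$ and $M_p(h):=\langle x^p,h\rangle$, and assume that
\begin{equation}
S\in\mathcal{M}^+\setminus\{0\}\,,\qquad\operatorname{supp}S\subset[1,\ell]\,,\qquad f^{in}\in\mathcal{M}^+\,,\qquad M_1(f^{in})<\infty\label{hypS}
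\end{equation}
for some $\ell\ge1$. We put $m:=M_1(S)$.

\begin{definition}\label{def1}
A solution to \eqref{sce} is a function $f\in C([0,\infty);\mathcal{M}^+)$ such that $f(0)=f^{in}$, $M_1(f)$ is locally bounded, and
\begin{equation}
\frac{\dd}{\dd t}\langle\vartheta,f(t)\rangle=\frac12\iint\chi_\vartheta(x,y)K(x,y)f(t,\dd x)f(t,\dd y)+\langle\vartheta,S\rangle\label{weak}
\end{equation}
for all bounded Borel functions $\vartheta$, where $\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)$.
\end{definition}

Since $K$ is sublinear on $[1,\infty)^2$, solutions are obtained by the usual truncation and compactness argument, see \cite{BLL,Dub,EM}. Uniqueness plays no role below. The dynamics is governed by the moment
\begin{equation*}
A(t):=M_a(f(t))\,,
\end{equation*}
which measures the rate at which small particles are absorbed by large ones. Given a scale $X(t)>0$, we denote by $P_X(t)$ the image of the probability measure $xf(t,\dd x)/M_1(f(t))$ under $x\mapsto x/X(t)$. We also define
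\begin{equation}
\Lambda(\theta):=\int(e^{\theta x}-1)\,S(\dd x)\,,\qquad\I:=\int_0^\infty\frac{\dd\theta}{\Lambda(\theta)^{1/\lambda}}=\int_0^\infty\Lambda^{-1}(z^{-\lambda})\,\dd z\,,\label{defI}
\end{equation}
which is finite because $\lambda>1$. The notation $g\asymp h$ means that $g/h$ stays between two positive constants for large times.

\begin{theorem}\label{thm}
Assume \eqref{hypK} and \eqref{hypS}, and let $f$ be a solution to \eqref{sce}. As $t\to\infty$,
\begin{equation}
A(t)\to\infty\,,\qquad A(t)f(t)\to x^{-b}S\quad\text{in total variation on bounded sets.}\label{depl}
\end{equation}
If $a>0$, then the number $N(t):=f(t,[\sqrt t,\infty))$ of large particles satisfies
\begin{equation}
A(t)\asymp t^aN(t)^{1-a}\,,\qquad f\big(t,[t^\eps,t^{1-\eps}/N(t)]\big)=O(t^{-k})\quad\text{for all }\eps,k>0\,.\label{gap0}
\end{equation}
Moreover, the following holds.
\begin{itemize}
\item[(a)] If $\gamma>-1$, then
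\begin{equation*}
N(t)\asymp t^{-(1+\gamma)/(1-\gamma)}\,,\qquad A(t)\asymp t^{(\lambda-1)/(1-\gamma)}\,.
\end{equation*}
Let $F_T(s)$ be the image of $T^{(1+\gamma)/(1-\gamma)}f(Ts)$ under $x\mapsto\xi=xT^{-2/(1-\gamma)}$. Every sequence $T_n\to\infty$ has a subsequence along which $\xi F_{T_n}(s)\to\xi F(s)$ narrowly on $(0,\infty)$ for all $s>0$. The limit $F$ is a weak solution to \eqref{tce}, $M_1(F(s))=ms$, and $F(s)$ is supported in $[cs^{2/(1-\gamma)},\infty)$ for some $c>0$.
\item[(b)] If $\gamma\le-1$ and $a>0$, then $M_0(f)\sim N$, $A\sim(mt)^aN^{1-a}$, and $P_X(t)\to\delta_1$ narrowly, with $X:=mt/N$. If $\gamma<-1$, then $N(t)$ has a finite and positive limit. If $\gamma=-1$, then
\begin{equation*}
N(t)\sim\Big(\frac{m}{K(1,1)\log t}\Big)^{1/2}\,.
\end{equation*}
\item[(c)] If $a\le0$, then
\begin{equation*}
A(t)\sim\mu(t):=\Big(\frac{\beta\log t}{\I}\Big)^{\lambda/2}\,.
\end{equation*}
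With $X(t):=\big((1-a)mt/\mu(t)\big)^\beta$, the measure $P_X(t)$ converges narrowly to $\delta_1$ if $a=0$, and to
\begin{equation}
\frac{\sin(\pi\beta)}{\pi\beta^2}\,\frac{z^{1-a}}{(1-z^{1-a})^\beta}\,\one_{(0,1)}(z)\,\dd z\label{prof}
\end{equation}
if $a<0$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $S=\delta_1$. For the free molecular kernel \eqref{Kfm} we have $(a,b)=(2/3,-1/2)$. The concentration of monomers is then of order $t^{-1/5}$, and the mass is carried by large particles with number of order $t^{-7/5}$ and size of order $t^{12/5}$. For \eqref{Kpol}, these three orders are $t^{1-2a}$, $t^{-1}$, and $t^2$, and \eqref{gap0} is the gap predicted in \cite{KC}. For \eqref{Kepi} we have $a=0$ and $\I=\pi/\sin(\pi/\lambda)$, so that
\begin{equation*}
M_0(f(t))\sim\Big(\frac{\sin(\pi/\lambda)}{\pi}\log t\Big)^{\lambda/2}\,,
\end{equation*}
which proves the logarithmic law of \cite{KMR98,KMR99}.
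\end{remark}

Parts (b) and (c) establish the anomalous self-similarity conjectured in \cite{FFLNV} in the whole range $\lambda>1$, $\gamma\le-1$, $a<1$. No solvability, monotonicity, or smallness assumption is needed. Two questions are not settled here. In (a), we do not prove convergence to a single self-similar profile, which would follow from a uniqueness result for \eqref{tce}. Nor do we treat the borderline case $\lambda=1$, in which small particles are not expected to be depleted \cite{CFFV,KC}.

The picture behind the proof is that of \cite{CFFV,FFLNV,KMR99}. A particle of size $x$ is absorbed by a larger one at rate $x^bA$, and it grows at speed $mx^a/A$ by collecting injected particles. Since $\lambda>1$, it escapes absorption for ever with positive probability. We turn this competition into differential inequalities by a suitable choice of test functions, with no a priori assumption of quasi-stationarity.

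Section~\ref{sec2} contains the estimates which hold for all exponents, and Section~\ref{sec3} a compactness result for rescaled solutions. The case $a>0$ is treated in Section~\ref{sec4}. There escapes become so rare that $N$ obeys a closed differential inequality. The case $a\le0$ is treated in Section~\ref{sec5}. There escapes drive the dynamics, and we bound their rate from above and from below by $\exp(-(\I+o(1))A^{2/\lambda})$. A rate of this form is derived formally in \cite{FFLNV,KMR99}. Our bounds use exponential test functions, as in the large deviation theory of jump processes \cite{FW}.

\section{Properties of solutions}\label{sec2}

From now on, \eqref{hypK} and \eqref{hypS} are in force and $f$ is a solution. The positive constants $c$ and $C$ may depend on $K$, $S$, $f$, and on auxiliary parameters once these have been fixed. They never depend on time, on the size thresholds $r,R$, or on the level $B$ with which $A$ is compared. We set $V:=M_{1+b}(f)$. Subscripts, as in $A_{\le R}$ or $V_{(r,R]}$, restrict the range of integration.

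By \eqref{hypK},
\begin{equation}
K(x,y)\ge cx^ay^b\quad\text{for all }x,y\,,\qquad K(x,y)\le Cx^ay^b\quad\text{for }y\le\ell x\,,\label{K1}
\end{equation}
and for each $\eps>0$ there is $\rho_\eps>\ell$ such that
\begin{equation}
|K(x,y)-x^ay^b|\le\eps x^ay^b\quad\text{for }x\ge\rho_\eps y\,.\label{K2}
\end{equation}
If $\vartheta$ is Lipschitz continuous, then $|K\chi_\vartheta|\le Cx^ay^{1+b}\le Cxy$ for $1\le y\le x$. By truncation and dominated convergence, \eqref{weak} holds for such $\vartheta$ as well. In particular,
\begin{equation}
M_1(f(t))=M_1(f^{in})+mt\,.\label{mass}
\end{equation}
By interpolation, $t\mapsto x^pf(t)$ is continuous in total variation for $p<1$. Hence $f$ is continuously differentiable in total variation, and bounded test functions depending smoothly on time may be used.

It is convenient to regard each merger as the growth of one particle and the removal of the other. Let $w(x,y):=1/2$ if $x=y$ or $(x,y)\in[1,\ell]^2$, and $w(x,y):=\one_{x>y}$ otherwise. Then $w(x,y)+w(y,x)=1$, and $w(x,y)>0$ implies $y\le\max\{x,\ell\}\le\ell x$. Equation \eqref{weak} reads
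\begin{equation}
\frac{\dd}{\dd t}\langle\vartheta,f\rangle=\langle(\G-D)\vartheta,f\rangle+\langle\vartheta,S\rangle\,,\label{lin}
\end{equation}
where the operator $\G$ and the function $D$ depend on time and are given by
\begin{align*}
\G\vartheta(x)&:=\int w(x,y)K(x,y)[\vartheta(x+y)-\vartheta(x)]\,f(t,\dd y)\,,\\
D(y)&:=\int w(x,y)K(x,y)\,f(t,\dd x)\,.
\end{align*}
We also use the total collision rate $E(y):=\int K(x,y)f(t,\dd x)$.

We begin with a bound which is uniform in time. It is a counterpart of the upper bound for stationary solutions in \cite{FLNV}, and likewise comes from the flux of mass.

\begin{lemma}\label{lem1}
Let $Y_R(t):=\int_{[1,R]}xf(t,\dd x)$. For $t\ge0$ and $R>0$,
\begin{equation}
Y_R\le CR^{(1-\gamma)/2}\,,\qquad A_{\le R}\le CR^{\omega/2}\,,\qquad V_{>R}\le CR^{-\omega/2}\,,\qquad V\le C\,,\label{KZ}
\end{equation}
and
\begin{equation}
Y_R'\le m-\iint_{y\le R<x}yK(x,y)f(\dd x)f(\dd y)\,.\label{flux}
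\end{equation}
\end{lemma}

\begin{proof}
For $\vartheta=x\one_{[1,R]}$ we have $\chi_\vartheta\le0$, and $\chi_\vartheta=-y$ if $y\le R<x$. This gives \eqref{flux}. Also $\chi_\vartheta\le-R$ for $x,y\in(R/2,R]$, so that
\begin{equation*}
Y_R'\le m-cR^{1+\gamma}f((R/2,R])^2\le m-cR^{\gamma-1}(Y_R-Y_{R/2})^2\,.
\end{equation*}
Consequently $\sup_tY_R\le\max\{M_1(f^{in}),\sup_tY_{R/2}+CR^{(1-\gamma)/2}\}$. Since $Y_R=0$ for $R<1$ and $\gamma<1$, iteration gives the bound on $Y_R$. Thus $f((R/2,R])\le CR^{-(1+\gamma)/2}$, and the other bounds follow by summing over dyadic intervals.
\end{proof}

\begin{lemma}\label{lem2}
For $t\ge0$, $y\ge1$, and $\eps>0$,
\begin{gather}
D(y)\le Cy^bA\,,\qquad cy^bA\le E(y)\,,\qquad D(y)\le E(y)\le D(y)+Cy^a\,,\label{D1}\\
|D(y)-y^bA|\le y^b\big(\eps A+C_\eps y^{\omega/2}\big)\,,\label{D2}\\
-CA\le A'\le M_a(S)\,.\label{Adot}
\end{gather}
\end{lemma}

\begin{proof}
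The bounds \eqref{D1} follow from \eqref{K1} and $M_b(f)\le V\le C$. For \eqref{D2}, use \eqref{K2} when $x\ge\rho_\eps y$, and \eqref{K1} and \eqref{KZ} when $x<\rho_\eps y$. Finally, $-2y^a\le\chi_{x^a}(x,y)\le0$ for $y\le x$, and $M_{a+b}(f)\le V\le C$. This gives \eqref{Adot}.
\end{proof}

The next lemma describes small particles in terms of the current value of $A$. We fix
\begin{equation*}
\sigma_0:=\frac1{1+3|b|}\,,
\end{equation*}
and note that $\sigma_0\omega<\sigma_0|b|<1$.

\begin{lemma}\label{lem3}
The following holds uniformly for $t\ge1$.
\begin{itemize}
\item[(i)] $A(t)\ge c$ and $f(t,[1,\ell])\ge c/A(t)$.
\item[(ii)] Let $\eps>0$. If $B$ is large enough and $A(t)\le B$, then $f(t)\ge(1-\eps)B^{-1}x^{-b}S$.
\item[(iii)] The first moment of $|A(t)f(t)-x^{-b}S|$ on $[1,A(t)^{\sigma_0}]$ tends to zero as $A(t)\to\infty$.
\item[(iv)] $f(t,(2^j\ell,2^{j+1}\ell])\le C_jA(t)^{-j}$ for each integer $j\ge1$.
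\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_tf=S+Q-Ef$, where $Q\ge0$ is the image of $\frac12K\,f\otimes f$ under addition. By Duhamel's formula, for $u_0\in(0,1]$,
\begin{equation}
f(t)=e^{-\int_{t-u_0}^tE}f(t-u_0)+\int_0^{u_0}e^{-\int_{t-u}^tE}\,[S+Q(t-u)]\,\dd u\,.\label{duh}
\end{equation}
By \eqref{Adot}, $A(t)-Cu\le A(t-u)\le e^{Cu}A(t)$ for $u\in[0,1]$.

(i) On $[t-1,t]\times[1,\ell]$ we have $E\le C(1+A(t))$. Hence $f(t)\ge cS/(1+A(t))$. It follows that $A(t)(1+A(t))\ge c$, and (i) is proved.

(ii) By \eqref{D1} and \eqref{D2}, $E(y)\le(1+o(1))y^bB$ on $[t-B^{-1/2},t]\times[1,\ell]$ as $B\to\infty$. Apply \eqref{duh} with $u_0=B^{-1/2}$.

(iii) Let $B:=A(t)$ be large and $r:=B^{\sigma_0}$. On $[t-1,t]$ we have $A_{>r}\ge B/2$ by \eqref{KZ}, and so $Y_r'\le m-cr^bBY_r$ by \eqref{flux}. Together with \eqref{KZ}, this gives $Y_r\le Cr^{|b|}/B$ on $[t-1/2,t]$. On $[1,r]$, the first moment of $Q$ is at most $CrY_r^2$, and $E\ge cr^bB$. Take $u_0=1/2$ in \eqref{duh}. The terms containing $f(t-u_0)$ and $Q$ have first moment $O(r^{1+3|b|}B^{-3})=O(B^{-2})$ on $[1,r]$. The term containing $S$ equals $(1+o(1))B^{-1}x^{-b}S$, because $E(y)=(1+o(1))y^bB$ on $[t-B^{-1/2},t]\times[1,\ell]$ and $E\ge cB$ on $[t-1,t]\times[1,\ell]$.

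(iv) By \eqref{KZ} we may assume that $B:=A(t)$ is large. Let $n_i:=f((2^i\ell,2^{j+1}\ell])$ for $0\le i\le j$. Then $n_0\le C$. A particle larger than $2^i\ell$ has a parent larger than $2^{i-1}\ell$, so that $n_i'\le Cn_{i-1}-cBn_i$ on $[t-1,t]$ for $i\ge1$. By induction, $n_i\le CB^{-i}$ on $[t-2^{-i},t]$.
\end{proof}

Since $w(x,y)\ge1/2$ for $y\in[1,\ell]$, Lemma~\ref{lem3}~(i) implies that, for $t\ge1$,
\begin{equation}
\G\vartheta(x)\ge\frac cA\,x^a[\vartheta(x+1)-\vartheta(x)]\quad\text{if $\vartheta$ is non-decreasing on }[x,\infty)\,.\label{grow}
\end{equation}
The reverse inequality holds if $\vartheta$ is non-increasing on $[x,\infty)$. We also record that, for non-decreasing $\psi$,
\begin{equation}
\G(\psi g)\ge\psi\,\G g+g\,\G\psi\quad\text{if $g$ is non-decreasing,}\label{prod}
\end{equation}
with the reverse inequality if $g$ is non-increasing.

We end this section by showing that growth prevails for large sizes and absorption for small sizes.

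\begin{lemma}\label{lem4}
\begin{itemize}
\item[(i)] There is $C_0>0$ such that $\psi_B(x):=\exp(-C_0B^2x^{-\omega})$ satisfies $(\G-D)\psi_B\ge Bx^b\psi_B$ whenever $t\ge1$ and $A(t)\le B$.
\item[(ii)] Let $p\ge1$, and let $B$ be large enough, depending on $p$. If $A(t)\ge B$ and $\vartheta>0$ satisfies $\vartheta(x+y)\le(1+y/x)^p\vartheta(x)$ for all $x,y\ge1$, then $(\G-D)\vartheta\le-x^{a-1}\vartheta$ on $[1,B^{\sigma_0}]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\psi_B(x+1)-\psi_B(x)\ge\omega C_0B^2(x+1)^{-\lambda}\psi_B(x)$. By \eqref{grow}, $\G\psi_B\ge cC_0Bx^b\psi_B$ with $c$ independent of $C_0$, while $D\le CBx^b$. Take $C_0$ large.

(ii) Since $y\le\ell x$ on the support of $w$, we have $\G\vartheta\le Cx^{a-1}V\vartheta\le Cx^{a-1}\vartheta$. For $x\le B^{\sigma_0}$, \eqref{D2} gives $D(x)\ge x^bB/4\ge x^{a-1}B^{1-\sigma_0\omega}/4$, and $\sigma_0\omega<1$.
\end{proof}

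\section{Scaling limits}\label{sec3}

Consider sequences $T_n\to\infty$ and $\mu_n>0$ such that
\begin{equation*}
L_n:=(T_n/\mu_n)^\beta\to\infty\,,\qquad\kappa_n:=\mu_n^2L_n^{-\omega}=T_n^2L_n^{\gamma-1}\to\kappa\in[0,\infty)\,.
\end{equation*}
Let $F_n(s)$ be the image of $(L_n/T_n)f(T_ns)$ under $x\mapsto\xi=x/L_n$. Then
\begin{equation}
M_1(F_n(s))\to ms\,,\qquad M_a(F_n(s))=\frac{A(T_ns)}{\mu_n}\,,\qquad\kappa_n\int_I\xi^{1+b}F_n(s,\dd\xi)=\mu_nV_{L_nI}(T_ns)\label{scal}
\end{equation}
for every interval $I$.

\begin{proposition}\label{pr1}
Assume that there are $r_n=o(L_n)$ and $v\in L^1_{loc}(0,\infty)$ such that, for each compact interval $J\subset(0,\infty)$,
\begin{itemize}
\item[(H1)] $A(T_ns)/\mu_n$ is bounded, uniformly in $n$ and $s\in J$;
\item[(H2)] $v_n(s):=\mu_nV_{\le r_n}(T_ns)$ converges weakly to $v$ in $L^1(J)$;
\item[(H3)] $\lim_{\eta\to0}\limsup_{n\to\infty}\sup_{s\in J}\mu_nV_{(r_n,\eta L_n]}(T_ns)=0$.
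\end{itemize}
Then, along a subsequence, $\xi F_n(s)\to\xi F(s)$ narrowly on $(0,\infty)$ for all $s>0$. The map $s\mapsto\xi F(s)$ is narrowly continuous, $M_1(F(s))=ms$, and
\begin{equation}
\frac{\dd}{\dd s}\langle h,F\rangle=v\,\langle\xi^ah',F\rangle+\frac\kappa2\iint\chi_hK\,\dd F\,\dd F\,,\qquad h\in C_c^1(0,\infty)\,,\label{limeq}
\end{equation}
the last term being absent if $\kappa=0$.

If $\kappa=0$ and $\tau$ is a primitive of $v$, there is a measure $G$ such that, for all $s>0$, the image of $F(s)$ under $\xi\mapsto\tau(s)-\beta\xi^{1-a}$ is the restriction of $G$ to $(-\infty,\tau(s))$. In particular,
\begin{equation}
\int_{(-\infty,\tau(s))}\Big(\frac{\tau(s)-u}\beta\Big)^\beta G(\dd u)=ms\,,\qquad s>0\,.\label{abel}
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be Lipschitz continuous and vanish on $(0,2\eta]$. For large $n$ the source does not contribute, and
\begin{equation}
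\frac{\dd}{\dd s}\langle h,F_n\rangle=\frac{\kappa_n}2\iint\chi_hK\,\dd F_n\,\dd F_n\,.\label{eqn}
\end{equation}
For $\zeta\le\xi$ we have $|\chi_hK|(\xi,\zeta)\le C\|h'\|_\infty\xi^a\zeta^{1+b}\one_{\xi>\eta}$. By \eqref{scal}, (H3), and $b<0$, we also have $\kappa_nM_{1+b}(F_n)\le v_n+C_J$ on $J$ for large $n$. Hence
\begin{equation}
\Big|\frac{\dd}{\dd s}\langle h,F_n\rangle\Big|\le C_J\|h'\|_\infty\,\eta^{a-1}(1+v_n)\quad\text{on }J\,.\label{equi}
\end{equation}
The sequence $(v_n)$ is uniformly integrable on $J$ by (H2). The Arzel\`a--Ascoli theorem thus provides a subsequence along which $F_n(s)\to F(s)$ vaguely on $(0,\infty)$, locally uniformly in $s$.

No mass is lost at zero, since $\int_{(0,\eta]}\xi\,\dd F_n\le\eta^{1-a}M_a(F_n)$ and (H1) holds. Next, \eqref{equi} with $h=(\xi-2\eta)_+$ gives, for $0<s_0<s$,
\begin{equation*}
\limsup_{n\to\infty}\langle(\xi-2\eta)_+,F_n(s)\rangle\le ms_0+C_{s_0,s}\,\eta^{a-1}\,.
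\end{equation*}
Letting $\eta\to\infty$ and then $s_0\to0$, we see that no mass is lost at infinity. Therefore $M_1(F(s))=ms$, and both the convergence and the continuity hold in the narrow sense.

Let now $h\in C_c^1(0,\infty)$, and split the integral in \eqref{eqn} according to the smaller size $\zeta$. For $\zeta\le r_n/L_n$, \eqref{K2} gives $\chi_hK=\xi^a\zeta^{1+b}(h'(\xi)+o(1))$ uniformly, and only a compact range of $\xi$ contributes. This part equals $v_n(\langle\xi^ah',F_n\rangle+o(1))$ and yields the first term in \eqref{limeq}. The part $r_n/L_n<\zeta\le\eta$ is negligible as $\eta\to0$, by (H3). The remaining part, defined with a continuous cut-off, converges because $\chi_hK/(\xi\zeta)$ is bounded and continuous there. If $\kappa>0$, (H3) and Fatou's lemma show that the limiting integral converges near $\zeta=0$. This proves \eqref{limeq}.

Finally, let $\kappa=0$, $s_1>0$, and $g\in C_c^\infty((-\infty,\tau(s_1)))$. By \eqref{limeq} and $v\ge0$, the quantity $\langle g(\tau(s)-\beta\xi^{1-a}),F(s)\rangle$ is constant for $s\ge s_1$. This defines $G$, and \eqref{abel} is the identity $M_1(F(s))=ms$.
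\end{proof}

\section{Algebraic depletion}\label{sec4}

In this section $a\in(0,1)$.

\subsection{Formation of a gap}

We first show that $A$ is almost increasing and grows at least algebraically.

\begin{lemma}\label{lem5}
There is $\nu>0$ such that
\begin{equation*}
c\,(t/s)^\nu A(s)\le A(t)\le Ct^{\omega/(1-\gamma)}\,,\qquad1\le s\le t\,.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{mass} and \eqref{KZ}, $A(t)\le CR^{\omega/2}+CtR^{a-1}$. The choice $R=t^{2/(1-\gamma)}$ gives the upper bound.

Let $s\ge1$ and $B:=2A(s)$, and let $s'\le\infty$ be the first time after $s$ at which $A=B$. Set $\Phi:=\langle x^a\psi_B,f\rangle\le A$. By \eqref{KZ}, $A_{>R}(s)\ge B/4$ for $R=cB^{2/\omega}$. Since $\psi_B(R)$ does not depend on $B$, we have $\Phi(s)\ge c_1B$ for some constant $c_1>0$. On $[s,s')$, it follows from \eqref{grow}, \eqref{prod}, Lemma~\ref{lem4}~(i), and the Cauchy--Schwarz inequality that
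\begin{equation*}
\Phi'\ge\langle\psi_B\,\G(x^a),f\rangle\ge\frac cB\langle x^{2a-1}\psi_B,f\rangle\ge\frac{c\,\Phi^2}{B\,M_1(f)}\ge\frac{c\,\Phi^2}{Bt}\,.
\end{equation*}
Hence $B\ge A(t)\ge c_1B+cB\log(t/s)$ on $[s,s')$. Thus $A$ doubles before time $Cs$, and stays above $cA(s)$ meanwhile. Iterating this statement gives the lower bound.
\end{proof}

In particular $A(t)\ge ct^\nu$, and \eqref{depl} follows from Lemma~\ref{lem3}~(iii). We introduce the length
\begin{equation}
L(t):=\big(t/A(t)\big)^\beta\,,\qquad ct^{2/(1-\gamma)}\le L(t)\le Ct^\beta\quad(t\ge1)\,,\label{defL}
\end{equation}
and fix $\sigma_1>0$ smaller than $\nu\sigma_0$, $1/2$, and $2/(1-\gamma)$.

\begin{lemma}\label{lem6}
Let $\sigma\in(0,\sigma_1]$ and $q\ge0$. For large $t$,
\begin{equation*}
\int_{[t^\sigma,\infty)}x^{-q}f(t,\dd x)\le C\,t\,L(t)^{-1-q}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Since $1\le L/x+x/L$, we may assume that $q>0$. Let $T$ be large, $r:=T^\sigma$, and $L:=L(T)$. Choose $p>\max\{q,1,\beta(1+q)/\sigma\}$ and set
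\begin{equation*}
\vartheta(x):=x^{-q}\min\{1,x/r\}^p\,,\qquad\Phi:=\langle\vartheta,f\rangle\,.
\end{equation*}
On $[T/2,T]$ we have $cT^\nu\le A\le CA(T)$ by Lemma~\ref{lem5}. We use Lemma~\ref{lem4}~(ii) for $x\le r$ and \eqref{grow} for $x>r$, and find $(\G-D)\vartheta\le-cx^{a-1}\vartheta/A(T)$ on $[1,\infty)$. With $d:=(1-a)/(1+q)$, H\"older's inequality gives
\begin{equation*}
\langle x^{a-1}\vartheta,f\rangle\ge\Phi^{1+d}\langle x^{1+q}\vartheta,f\rangle^{-d}\ge c\,T^{-d}\,\Phi^{1+d}\,.
\end{equation*}
Moreover $\langle\vartheta,S\rangle\le Cr^{-p}\le L^{-1-q}$, and $A(T)L^{1-a}=T$. Therefore $y:=\Phi L^{1+q}/T$ satisfies $Ty'\le1-cy^{1+d}$ on $[T/2,T]$. This forces $y(T)\le C$, whatever the value of $y(T/2)$.
\end{proof}

Taking $q$ large in Lemma~\ref{lem6}, we obtain
\begin{equation}
\int_{[t^\eps,\,t^{-\eps}L(t)]}xf(t,\dd x)=O(t^{-k})\quad\text{for all }\eps,k>0\,.\label{gap}
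\end{equation}

\subsection{The number of large particles}

Let $r=r(t):=t^{\sigma_1}$. Fix a smooth function $\varphi$ with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$, and set $\mathcal{N}(t):=\langle\varphi(x/r),f(t)\rangle$.

\begin{lemma}\label{lem7}
We have $\mathcal{N}\asymp t/L$ and, for all $k$,
\begin{equation}
-\mathcal{N}'=\frac12\iint_{[r,\infty)^2}K\,\dd f\,\dd f+O(t^{-k})\asymp t^\gamma\mathcal{N}^{2-\gamma}\,.\label{Ndot}
\end{equation}
\end{lemma}

\begin{proof}
For $\vartheta=\varphi(\cdot/r)$, we have $\chi_\vartheta=-\one_{[r,\infty)^2}$ unless one of the two sizes lies in $[r/4,r]$. The function $\partial_t\vartheta$ is supported in that interval as well, and $\langle\vartheta,S\rangle=0$ for large $t$. The equality in \eqref{Ndot} thus follows from \eqref{gap}, \eqref{mass}, and $K\le Cxy$.

Lemma~\ref{lem6} gives $\mathcal{N}\le Ct/L$. By Lemma~\ref{lem3}~(iii), $A_{\ge r}\sim A=tL^{a-1}$, and H\"older's inequality $A_{\ge r}\le f([r,\infty))^{1-a}M_1(f)^a$ gives $f([r,\infty))\ge ct/L$. Hence $\mathcal{N}\asymp t/L$. Next, $\int_{[r,\infty)}x^b\,\dd f\asymp tL^{b-1}$, by Lemma~\ref{lem6} for the upper bound and by Jensen's inequality for the lower bound. By \eqref{K1}, the double integral in \eqref{Ndot} is then comparable to $t^2L^{\gamma-2}\asymp t^\gamma\mathcal{N}^{2-\gamma}$. By \eqref{defL} this is bounded below by a power of $t$, so the error term is negligible.
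\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} for $a>0$]
\emph{Step 1: rates.} By \eqref{Ndot}, $(\mathcal{N}^{\gamma-1})'\asymp t^\gamma$. Therefore $\mathcal{N}\asymp t^{-(1+\gamma)/(1-\gamma)}$ if $\gamma>-1$, $\mathcal{N}\asymp(\log t)^{-1/2}$ if $\gamma=-1$, and $\mathcal{N}$ has a finite and positive limit if $\gamma<-1$. In all cases $L\asymp t/\mathcal{N}\ge ct$, so that $N=\mathcal{N}+O(t^{-k})$ by \eqref{gap}. This proves \eqref{gap0} and the rates in (a). If $\gamma\le-1$, then $f([1,r])=O(1/A)=o(N)$, and so $M_0(f)\sim N$.

\emph{Step 2: compactness.} Let $T_n\to\infty$. We put $L_n:=T_n^{2/(1-\gamma)}$ if $\gamma>-1$ and $L_n:=T_n/N(T_n)$ if $\gamma\le-1$, and $\mu_n:=T_nL_n^{a-1}$. In the first case $\kappa_n=1$. In the second, $\kappa_n=T_n^{1+\gamma}N(T_n)^{1-\gamma}\to0$. By Step~1, $L(T_ns)\asymp L_n$ and $A(T_ns)\asymp\mu_n$ locally uniformly in $s>0$, which gives (H1).

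Let $r_n:=T_n^{\sigma_1}$, and let $F_n^>$ be the restriction of $F_n$ to $[r_n/L_n,\infty)$. By Lemma~\ref{lem6} with $\sigma=\sigma_1/2$, each moment of $F_n^>(s)$ of order at most one is bounded, locally uniformly in $s$. The bound on $M_b(F_n^>)$ and \eqref{scal} give (H3). By Lemma~\ref{lem3}~(iii), $v_n(s)=(m+o(1))\mu_n/A(T_ns)$, so (H2) holds along a subsequence.

Let $F$ be given by Proposition~\ref{pr1}. By the moment bounds, all moments of $F_n^>(s)$ of order less than one converge to those of $F(s)$, which are locally bounded and continuous in $s$. Thus $A(T_ns)/\mu_n\to M_a(F(s))$ and $v=m/M_a(F)$. If $\gamma>-1$, then \eqref{limeq} is the weak form of \eqref{tce}.

\emph{Step 3: support of $F$.} Let $g\in C^1(\mathbb{R})$ be non-decreasing, zero on $(-\infty,0]$, and positive elsewhere. For $s\ge s_0>0$, set $h(s,\xi):=g\big(\int_{s_0}^sv-\beta\xi^{1-a}\big)$. This function vanishes for large $\xi$. It may be used in \eqref{limeq}, by a cut-off near $\xi=0$, since all negative moments of $F$ are locally bounded. We have $\partial_sh+v\xi^a\partial_\xi h=0$, $\chi_h\le0$, and $h(s_0,\cdot)=0$. Hence $\langle h(s),F(s)\rangle=0$. Letting $s_0\to0$ and recalling that $F(s)\ne0$, we conclude that
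\begin{equation}
\tau(s):=\int_0^sv<\infty\,,\qquad\operatorname{supp}F(s)\subset\{\xi:\beta\xi^{1-a}\ge\tau(s)\}\,.\label{supp}
\end{equation}
If $\gamma>-1$, then $M_a(F(s))\le Cs^{\omega/(1-\gamma)}$, so that $\tau(s)\ge cs^{2(1-a)/(1-\gamma)}$. This completes the proof of (a).

\emph{Step 4: the case $\gamma\le-1$.} Here $\kappa=0$. By \eqref{supp}, the measure $G$ of Proposition~\ref{pr1} is carried by $(-\infty,0]$. Letting $s\to0$ in \eqref{abel} gives $G((-\infty,0))=0$. Thus $F(1)$ is a point mass. Since $M_0(F(1))=1$ by the choice of $L_n$, and $M_1(F(1))=m$, we have $F(1)=\delta_m$. The sequence $(T_n)$ being arbitrary, it follows that $P_X(t)\to\delta_1$ and $A\sim(mt)^aN^{1-a}$.

Finally, $K\le C(\xi^a\zeta^b+\xi^b\zeta^a)$ and the convergence of moments give $\iint K\,\dd F_n^>(1)\,\dd F_n^>(1)\to K(m,m)$. For $\gamma=-1$, \eqref{Ndot} then becomes $\mathcal{N}'\sim-K(1,1)\mathcal{N}^3/(2mt)$. Hence $\mathcal{N}^{-2}\sim K(1,1)m^{-1}\log t$, and (b) is proved.
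\end{proof}

\section{Logarithmic depletion}\label{sec5}

In this section $a\le0$, so that $\beta\in(0,1]$. When $A$ is close to $B$, escape is decided at sizes of order $B^{2/\lambda}$. Let $R=\Gamma B^{2/\lambda}$ with $\Gamma$ fixed. Then $R^{\omega/2}=o(B)$ as $B\to\infty$. By \eqref{KZ} and \eqref{D2}, given $\delta>0$, we have for large $B$ that $A_{\le R}\le\delta B$ and, for $x\le R$,
\begin{equation}
D(x)\ge(1-\delta)x^bB\ \text{ if }A\ge B\,,\qquad D(x)\le(1+\delta)x^bB\ \text{ if }A\le B\,.\label{DB}
\end{equation}

\subsection{Upper bound}

We first check that $A$ can only increase very slowly.

\begin{lemma}\label{lem8}
Let $\delta>0$ and $k\ge1$. If $B$ is large enough and $A(t_0)\le B$, then $A<(1+\delta)B$ on $[t_0,t_0+B^k]$.
\end{lemma}

\begin{proof}
Otherwise there is an interval $[t',t'']$ of length at most $B^k$ on which $A\ge B$, with $A(t')=B$ and $A(t'')=(1+\delta)B$. Let $r:=B^{\sigma_0}$, $p:=k/\sigma_0$, and $\vartheta:=x^a\min\{1,x/r\}^p$. On $[t',t'']$ we have $(\G-D)\vartheta\le0$, by Lemma~\ref{lem4}~(ii) for $x\le r$ and by monotonicity for $x>r$. Hence, using \eqref{KZ},
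\begin{equation*}
(1+\delta)B-Cr^{\omega/2}\le\langle\vartheta,f(t'')\rangle\le B+Cr^{-p}B^k=B+C\,,
\end{equation*}
which is false for large $B$.
\end{proof}

Next we construct an upper bound for the probability of escape.

\begin{lemma}\label{lem9}
Let $\eps>0$. There are $\Gamma$ and $k\ge1$ with the following property. For large $B$, there is a non-decreasing function $\psi$ with values in $(0,1]$ such that
\begin{equation*}
\psi=1\ \text{ on }[\Gamma B^{2/\lambda},\infty)\,,\qquad\psi(\ell)\le\exp\big(-(\I-\eps)B^{2/\lambda}\big)\,,
\end{equation*}
and, if $A\ge B$ on $[t_0,t_1]\subset[1,\infty)$, then $(\G-D)\psi\le0$ for $t\in[t_0+B^k,t_1]$.
\end{lemma}

\begin{proof}
By \eqref{defI}, we can choose $\delta\in(0,1/5)$ small and $\theta_0,\Gamma$ large so that
\begin{equation*}
g(z):=\min\big\{\theta_0,\Lambda^{-1}\big((1-5\delta)z^{-\lambda}\big)\big\}\one_{(0,\Gamma]}(z)
\end{equation*}
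has integral larger than $\I-\eps/2$. Set
\begin{equation*}
R:=\Gamma B^{2/\lambda}\,,\qquad\theta(x):=g(xB^{-2/\lambda})\,,\qquad H(x):=\int_0^x\theta\,,\qquad\psi:=e^{H-H(R)}\,.
\end{equation*}
For large $B$, the function $\psi$ has the first two properties. Since $\theta$ is non-increasing,
\begin{equation*}
H(x+y)-H(x)\le\min\{\theta(x)y,H(y)\}\,,\qquad\Lambda(\theta(x))\le(1-5\delta)B^2x^{-\lambda}\,.
\end{equation*}
Fix an integer $j>2+2|b|/\lambda$, and put $\rho:=2^{j+1}\ell$ and $Z_u:=\int_{(\rho,u]}e^H\,\dd f$.

\emph{Step 1.} We claim that, if $t\in[t_0,t_1]$, $u\ge\rho$, and $Z_u(t)\le B^{-2}$, then
\begin{equation}
\int_{[1,u]}w(x,y)K(x,y)\big(e^{H(x+y)-H(x)}-1\big)f(t,\dd y)\le D(x)-\delta x^bB\,,\qquad x\le R\,.\label{key}
\end{equation}
Note that $x^a\le\Gamma^\lambda B^2x^b$ for $x\le R$. If $x\ge\rho_\delta\rho$, then \eqref{K2} and Lemma~\ref{lem3}~(iii) show that the range $y\le\rho$ contributes at most
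\begin{equation*}
(1+\delta)\,x^a\,\frac{\Lambda(\theta(x))+o(1)}B\le(1-3\delta)x^bB\,.
\end{equation*}
If $x<\rho_\delta\rho$, this range contributes $O(1/B)$, and the same bound holds. The range $\rho<y\le u$ contributes at most $Cx^aZ_u\le Cx^b\le\delta x^bB$. With \eqref{DB}, this proves \eqref{key}.

\emph{Step 2.} Let $u_i:=\min\{\rho+i,R\}$ and $W:=R^{1+|b|}$. We show by induction that $Z_{u_i}\le B^{-2}$ on $[t_0+iW,t_1]$. This is clear for $i=0$. Assume it for some $i$, let $t\in[t_0+iW,t_1]$, and take $\vartheta:=e^H\one_{(\rho,u_{i+1}]}$.

If $x\in(\rho,u_{i+1}]$ and $y>u_i$, then $\vartheta(x+y)=0$. So \eqref{key} gives $(\G-D)\vartheta\le-\delta R^bB\vartheta$ on $(\rho,u_{i+1}]$. Outside this interval, $\G\vartheta$ vanishes except on $(\rho/2,\rho]$, where it is bounded by a constant. By Lemma~\ref{lem3}~(iv),
\begin{equation*}
Z_{u_{i+1}}'\le CB^{-j}-\delta R^bB\,Z_{u_{i+1}}\,.
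\end{equation*}
By \eqref{KZ}, $Z_{u_{i+1}}\le Ce^{\theta_0R}R^{(1-\gamma)/2}$ at all times. For $t\ge t_0+(i+1)W$ we deduce that
\begin{equation*}
Z_{u_{i+1}}\le Ce^{(\theta_0-\delta B)R}R^{(1-\gamma)/2}+CB^{-j-1}R^{|b|}\le B^{-2}\,,
\end{equation*}
provided $B$ is large, independently of $i$. This completes the induction.

After at most $R$ steps we obtain $Z_R\le B^{-2}$ on $[t_0+B^k,t_1]$, for any fixed $k>2(2+|b|)/\lambda$. Then \eqref{key} with $u=R$ gives $(\G-D)\psi\le0$ on $[1,R]$, while $\G\psi=0$ on $(R,\infty)$.
\end{proof}

\begin{proposition}\label{pr2}
We have $\limsup_{t\to\infty}A(t)/\mu(t)\le1$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\I)$ and $\delta\in(0,1)$, and let $\Gamma$, $k$, and $\psi$ be given by Lemma~\ref{lem9}. Let $B$ be large and assume that $A$ reaches the value $(1+2\delta)B$, for the first time at $t_1$. Let $t_0\ge1$ be the last time before $t_1$ at which $A=B$. By Lemma~\ref{lem8}, $t':=t_0+B^k<t_1$ and $A(t')\le(1+\delta)B$.

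On $[t',t_1]$ we use the function
\begin{equation*}
g:=U^{\beta-1}\,,\qquad U(t,x):=x^{1-a}+c_1\frac{t_1-t}B\,.
\end{equation*}
It is non-increasing in $x$, bounded by $x^a$, and equal to $x^a$ at $t=t_1$. We have
\begin{equation*}
\partial_tg=(1-\beta)\frac{c_1}BU^{\beta-2}\,,\qquad g(t,x)-g(t,x+1)\ge c(1-\beta)x^{-a}U^{\beta-2}\,,
\end{equation*}
with $c$ independent of $c_1$. Since $A\le3B$, \eqref{grow} gives $\partial_tg+\G g\le0$ if the constant $c_1>0$ is small enough. By \eqref{prod} and Lemma~\ref{lem9}, $(\partial_t+\G-D)(\psi g)\le0$. Integrating \eqref{lin} over $[t',t_1]$, we obtain
\begin{align*}
(1+2\delta)B-o(B)\le\langle x^a\psi,f(t_1)\rangle&\le A(t')+C\psi(\ell)\int_0^{t_1}\Big(\frac{c_1u}B\Big)^{\beta-1}\dd u\\
&\le(1+\delta)B+CB\,t_1^\beta\,e^{-(\I-\eps)B^{2/\lambda}}\,.
\end{align*}
Hence $(\I-\eps)B^{2/\lambda}\le\beta\log t_1+C$. Whenever $A(t)$ is large, this applies to $B=A(t)/(1+2\delta)$, with $t_1\le t$. It remains to let $t\to\infty$ and then $\eps,\delta\to0$.
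\end{proof}

\subsection{Lower bound for most times}

The upper bound on $A$ limits the number of particles which can have escaped.

\begin{lemma}\label{lem10}
For each $\eps>0$ there is $\Gamma_\eps$ such that, for large $T$ and $R:=\Gamma_\eps\mu(T)^{2/\lambda}$,
\begin{equation*}
\int_1^{2T}\int_{(R,\infty)}x^bf(t,\dd x)\,\dd t\le T^{1-\beta+\eps}\,.
\end{equation*}
\end{lemma}

\begin{proof}
By Proposition~\ref{pr2}, $A\le B:=2\mu(T)$ on $[1,2T]$. Lemma~\ref{lem4}~(i) and H\"older's inequality give
\begin{equation*}
B\int_1^{2T}\langle x^b\psi_B,f\rangle\,\dd t\le M_0(f(2T))\le A(2T)^\beta M_1(f(2T))^{1-\beta}\le CBT^{1-\beta}\,.
\end{equation*}
For $x\ge R$ we have $\psi_B(x)\ge\exp\big(-4C_0\Gamma_\eps^{-\omega}\mu(T)^{2/\lambda}\big)$, which exceeds $T^{-\eps/2}$ if $\Gamma_\eps$ is large.
\end{proof}

On the other hand, many particles escape whenever $A$ is too small.

\begin{lemma}\label{lem11}
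Let $\eps>0$, $\Gamma>0$, and $k:=3+2|b|/\lambda$. If $B$ is large enough, $R:=\Gamma B^{2/\lambda}$, $t_0\ge1$, and $A\le B$ on $[t_0,t_0+B^k]$, then
\begin{equation*}
\int_{t_0}^{t_0+B^k}f(t,(R,2R])\,\dd t\ge\exp\big(-(\I+\eps)B^{2/\lambda}\big)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. Choose $x_\delta\ge\rho_\delta\ell$ such that $(x+\ell)^{-\lambda}\ge(1-\delta)x^{-\lambda}$ for $x\ge x_\delta$. Define a non-increasing function $\theta$ and its primitive by
\begin{equation*}
\Lambda(\theta(x))=B^2x^{-\lambda}\Big[\frac{1+2\delta}{(1-\delta)^3}+B\,\one_{x\le x_\delta+\ell}\Big]\,,\qquad H(x):=\int_1^x\theta\,.
\end{equation*}
By \eqref{defI}, $H(\infty)\le(\I+\eps/2)B^{2/\lambda}$ if $\delta$ is small and $B$ is large, since the interval $[1,x_\delta+\ell]$ contributes only $O(\log B)$.

Take $\vartheta:=e^H\one_{[1,2R]}$. If $x\le R$ and $w(x,y)>0$, then $x+y\le2R$, so that $\vartheta(x+y)\ge\vartheta(x)$. Keeping only $y\le\ell$, we find
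\begin{equation*}
\G\vartheta(x)\ge\vartheta(x)\int_{[1,\ell]}w(x,y)K(x,y)\big(e^{\theta(x+\ell)y}-1\big)f(\dd y)\,.
\end{equation*}
For $x\ge x_\delta$, by \eqref{K2} and Lemma~\ref{lem3}~(ii), the integral is at least
\begin{equation*}
(1-\delta)^2x^aB^{-1}\Lambda(\theta(x+\ell))\ge(1+2\delta)x^bB\,.
\end{equation*}
For $x<x_\delta$ it is at least $cB^2$, and the same bound holds. In view of \eqref{DB}, $(\G-D)\vartheta\ge d\,\vartheta$ on $[1,R]$, with $d:=\delta R^bB\le B$. On $(R,2R]$ we have $(\G-D)\vartheta\ge-E\vartheta\ge-CB\vartheta$ by \eqref{D1}. Hence $\Phi:=\langle\vartheta,f\rangle$ satisfies
\begin{equation*}
\Phi'\ge M_0(S)+d\,\Phi-CBe^{H(\infty)}f((R,2R])\,.
\end{equation*}
Multiplying by $e^{-d(t-t_0)}$ and integrating, we obtain
\begin{equation*}
CBe^{H(\infty)}\int_{t_0}^{t_0+B^k}f(t,(R,2R])\,\dd t\ge\frac cB-e^{-dB^k}\Phi(t_0+B^k)\,.
\end{equation*}
Now $dB^k=cB^4$, while $\Phi\le Ce^{H(\infty)}R^{(1-\gamma)/2}$ by \eqref{KZ}. The last term is thus $o(1/B)$, and the lemma follows.
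\end{proof}

\begin{proposition}\label{pr3}
Let $\delta\in(0,1/3)$ and $\mathcal{E}_T:=\{t\in[1,T]:A(t)\le(1-2\delta)\mu(T)\}$. There is $\delta'>0$ such that $|\mathcal{E}_T|\le T^{1-\delta'}$ for large $T$.
\end{proposition}

\begin{proof}
Let $\eps>0$, $B:=(1-\delta)\mu(T)$, and $R:=\Gamma_\eps\mu(T)^{2/\lambda}$, and let $k$ be as in Lemma~\ref{lem11}. If $t_0\in\mathcal{E}_T$, then $A\le B$ on $[t_0,t_0+B^k]$ by Lemma~\ref{lem8}, and Lemma~\ref{lem11} applies. We integrate its conclusion over $t_0\in\mathcal{E}_T$ and use Lemma~\ref{lem10}:
\begin{equation*}
|\mathcal{E}_T|\,e^{-(\I+\eps)B^{2/\lambda}}\le B^k\int_1^{2T}f(t,(R,2R])\,\dd t\le B^k(2R)^{|b|}\,T^{1-\beta+\eps}\,.
\end{equation*}
Up to a power of $\log T$, the measure $|\mathcal{E}_T|$ is therefore bounded by $T$ to the power
\begin{equation*}
1-\beta+\eps+\beta(1+\eps/\I)(1-\delta)^{2/\lambda}\,.
\end{equation*}
This exponent is smaller than one for small $\eps$.
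\end{proof}

\subsection{Convergence to the profile}

We now identify the speed at which large particles grow.

\begin{lemma}\label{lem12}
As $T\to\infty$, $\displaystyle\frac1T\int_1^T|\mu(T)V(t)-m|\,\dd t\to0$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(T)$. By Proposition~\ref{pr2} and Lemma~\ref{lem3}~(ii), $\mu V\ge m-o(1)$ uniformly on $[1,T]$. It thus suffices to show that $\mu\int_1^TV\,\dd t\le(m+o(1))T$.

Fix $\delta\in(0,1/3)$, and let $R:=\Gamma_{\beta/2}\,\mu^{2/\lambda}$ and $R':=\mu^{4/\omega}$. By \eqref{KZ}, $V_{>R'}\le C\mu^{-2}$. By Lemma~\ref{lem10}, $\int_1^TV_{(R,R']}\,\dd t\le R'T^{1-\beta/2}$. By \eqref{KZ} and Proposition~\ref{pr3}, $\int_{\mathcal{E}_T}V\,\dd t\le CT^{1-\delta'}$. These three contributions to $\int_1^TV\,\dd t$ are $o(T/\mu)$.

On $[1,T]\setminus\mathcal{E}_T$ we have $A_{>\rho_\delta R}\ge(1-3\delta)\mu$ by \eqref{KZ}. Integrating \eqref{flux} over $[1,T]$ and using \eqref{K2}, we get
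\begin{equation*}
(1-\delta)(1-3\delta)\,\mu\int_{[1,T]\setminus\mathcal{E}_T}V_{\le R}\,\dd t\le mT+C\,.
\end{equation*}
Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} for $a\le0$]
Let $T_n\to\infty$, $\mu_n:=\mu(T_n)$, $L_n:=(T_n/\mu_n)^\beta$, and $r_n:=L_n^{1/2}$. Then $\kappa_n\to0$, and $\mu(T_ns)\sim\mu_n$ locally uniformly in $s>0$. Condition (H1) follows from Proposition~\ref{pr2}. By \eqref{KZ}, $\mu_nV_{>r_n}\to0$ uniformly in time. This gives (H3) and, together with Lemma~\ref{lem12}, (H2) with $v\equiv m$.

We apply Proposition~\ref{pr1} with $\tau(s)=ms$. Letting $s\to0$ in \eqref{abel} gives $G((-\infty,0))=0$. The identity \eqref{abel} also shows that $G([0,u])$ grows at most linearly, and that the Laplace transform of $G$ is a fixed multiple of $p^{\beta-1}$. Hence $G$ is uniquely determined. It is a multiple of $\delta_0$ if $\beta=1$, and of $u^{-\beta}\one_{u>0}\,\dd u$ if $\beta<1$. In particular, $F$ does not depend on the sequence $(T_n)$.

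At $s=1$, the point $u=m\sigma$ corresponds to $\xi=(m/\beta)^\beta z$ with $z:=(1-\sigma)^\beta$, and $(m/\beta)^\beta L_n=X(T_n)$. If $a=0$, then $\sigma=0$ and $P_X(t)\to\delta_1$. If $a<0$, the limit of $P_X(t)$ is the law of $z$ when $\sigma$ has the density
\begin{equation*}
\frac{\sin(\pi\beta)}{\pi\beta}(1-\sigma)^\beta\sigma^{-\beta}\,,\qquad\sigma\in(0,1)\,.
\end{equation*}
This law is \eqref{prof}.

It remains to bound $A$ from below at all large times. By the explicit form of $G$,
\begin{equation*}
M_a(F(s))=\int_{[0,ms)}\Big(\frac{ms-u}\beta\Big)^{\beta-1}G(\dd u)
\end{equation*}
does not depend on $s$, and differentiating \eqref{abel} shows that it equals one. By \eqref{scal} and Fatou's lemma,
\begin{equation*}
\liminf_{n\to\infty}\frac{A(T_n)}{\mu(T_n)}\ge M_a(F(1))=1\,.
\end{equation*}
Since every sequence of times tending to infinity has such a subsequence, Proposition~\ref{pr2} yields $A\sim\mu$. Finally, \eqref{depl} follows from Lemma~\ref{lem3}~(iii).
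\end{proof}

\begin{thebibliography}{99}

\bibitem{BLL}
{\sc J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot}, {\em Analytic methods for coagulation-fragmentation models}, CRC Press, 2019.

\bibitem{CT}
{\sc J.~A. Ca\~nizo and S.~Throm}, {\em The scaling hypothesis for Smoluchowski's coagulation equation with bounded perturbations of the constant kernel}, J. Differential Equations, 270 (2021), pp.~285--342.

\bibitem{CFFV}
{\sc I.~Cristian, M.~A. Ferreira, E.~Franco, and J.~J.~L. Vel\'azquez}, {\em Long-time asymptotics for coagulation equations with injection that do not have stationary solutions}, Arch. Ration. Mech. Anal., 247 (2023). arXiv:2211.16399.

\bibitem{dCRW}
{\sc F.~P. da~Costa, H.~J. van Roessel, and J.~A.~D. Wattis}, {\em Long-time behaviour and self-similarity in a coagulation equation with input of monomers}, Markov Process. Related Fields, 12 (2006), pp.~367--398.

\bibitem{Dub}
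{\sc P.~B. Dubovskii}, {\em Mathematical theory of coagulation}, vol.~23 of Lecture Notes Series, Seoul National University, 1994.

\bibitem{EM}
{\sc M.~Escobedo and S.~Mischler}, {\em Dust and self-similarity for the Smoluchowski coagulation equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 23 (2006), pp.~331--362.

\bibitem{FFLNV}
{\sc M.~A. Ferreira, E.~Franco, J.~Lukkarinen, A.~Nota, and J.~J.~L. Vel\'azquez}, {\em Coagulation equations with source leading to anomalous self-similarity}, J. Phys. A, 56 (2023). arXiv:2305.16921.

\bibitem{FLNV}
{\sc M.~A. Ferreira, J.~Lukkarinen, A.~Nota, and J.~J.~L. Vel\'azquez}, {\em Stationary non-equilibrium solutions for coagulation systems}, Arch. Ration. Mech. Anal., 240 (2021), pp.~809--875.

\bibitem{FW}
{\sc M.~I. Freidlin and A.~D. Wentzell}, {\em Random perturbations of dynamical systems}, Springer, third~ed., 2012.

\bibitem{KC}
{\sc P.~L. Krapivsky and C.~Connaughton}, {\em Driven Brownian coagulation of polymers}, J. Chem. Phys., 136 (2012), 204901.

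\bibitem{KMR98}
{\sc P.~L. Krapivsky, J.~F.~F. Mendes, and S.~Redner}, {\em Logarithmic islanding in submonolayer epitaxial growth}, Eur. Phys. J. B, 4 (1998), pp.~401--404. arXiv:cond-mat/9712072.

\bibitem{KMR99}
{\sc P.~L. Krapivsky, J.~F.~F. Mendes, and S.~Redner}, {\em Influence of island diffusion on submonolayer epitaxial growth}, Phys. Rev. B, 59 (1999), pp.~15950--15958. arXiv:cond-mat/9808054.

\bibitem{Lau}
{\sc Ph.~Lauren\c{c}ot}, {\em Stationary solutions to Smoluchowski's coagulation equation with source}, North-West. Eur. J. Math., 6 (2020), pp.~137--164. arXiv:2006.15879.

\bibitem{MP}
{\sc G.~Menon and R.~L. Pego}, {\em Approach to self-similarity in Smoluchowski's coagulation equations}, Comm. Pure Appl. Math., 57 (2004), pp.~1197--1232.

\end{thebibliography}

\end{document}
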